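\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathcal F}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\MH}{\mathcal M^2_{\mathcal H}}
\newcommand{\I}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Exact conditions for BSDEs under partial information]{BSDEs under partial information: exact conditions for existence and uniqueness}
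\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study BSDEs driven by a square-integrable martingale $M$, whose control is predictable for a smaller filtration. Ceci, Cretarola and Russo solved them for Lipschitz drivers when $\langle M\rangle$ has a deterministic modulus of continuity. We replace this hypothesis by conditional exponential moments and a weight condition. The new conditions are sufficient for every c\`adl\`ag martingale with continuous bracket. For continuous martingales they are also necessary, provided that in dimension one the class of drivers is slightly enlarged. For prescribed Lipschitz constants we find the exact threshold for the local growth of the bracket. In particular, a bounded bracket does not guarantee existence.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks what must be assumed on a square-integrable martingale $M$ in order to solve the backward stochastic differential equation (BSDE)
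\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_{s-},Z_s)\,\ud\langle M\rangle_s-\int_t^TZ_s\,\ud M_s-(O_T-O_t),\qquad 0\le t\le T,
\end{equation}
under partial information. Here the data are adapted to a filtration $\bF$, while $Z$ has to be predictable for a smaller filtration $\bH$. Accordingly, the martingale $O$ is only required to be orthogonal to the integrals of $\bH$-predictable processes. Such equations describe hedging by an agent who does not observe the whole market.

Under full information a bounded continuous bracket is enough for every Lipschitz driver, by El Karoui and Huang \cite{ekh}; see \cite{pps,pr} for brackets with jumps. Delbaen and Tang \cite{dt} treat continuous martingales that are sliceable in BMO. They also relate the spectral radius of stochastic integration to conditional exponential moments of the bracket. These works use weights or stopping times built from $\langle M\rangle$. When the bracket is not observed, such weights and times destroy the orthogonality of $O$.

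Under partial information, Ceci, Cretarola and Russo solved the case $f=0$ in \cite{ccr1}. Adapting an argument of \cite{bdm}, they then proved existence and uniqueness for Lipschitz drivers \cite[Theorem 2.12]{ccr} under the hypothesis
\begin{equation}\label{modulus}
\langle M\rangle_t-\langle M\rangle_s\le\rho(t-s)\quad\text{a.s.},\qquad\rho\text{ deterministic},\quad\rho(0^+)=0.
\end{equation}
The same hypothesis is kept in \cite{ccc}, and we know of no later work that removes it for \eqref{bsde}.

Our first result, Theorem \ref{th:suff}, replaces \eqref{modulus} by two conditions. Condition (E) asks for bounded conditional exponential moments of the bracket. Condition (W) is a weight condition of Muckenhoupt type, which measures how the bracket is seen through $\bH$. The theorem holds in every dimension and allows unbounded brackets and unbounded Lipschitz coefficients in $z$.

Our second result, Theorem \ref{th:nec}, is the converse. Suppose that $M$ is continuous, or more generally that its continuous part is nondegenerate. In dimension $d\ge2$, unique solvability for all Lipschitz drivers is then \emph{equivalent} to (E) and (W). In dimension one the equivalence holds for the drivers whose Lipschitz coefficient in $z$ has a bounded conditional moment of order $q$, for any fixed $q\in(2,\infty)$. For scalar, uniformly Lipschitz drivers we prove that (E) is always necessary, and that (W) is necessary in conditionally Gaussian models. We leave open the necessity of (W) for these drivers in a general continuous model.

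Our third result, Theorem \ref{th:sharp}, is sharp in exactly the class of \cite{ccr}: scalar equations, uniformly Lipschitz drivers and c\`adl\`ag martingales. For Lipschitz constants $r$ in $y$ and $\theta$ in $z$, and a continuous bracket, the requirement $\rho(0^+)=0$ can be replaced by
\begin{equation}\label{Lambda}
\rho(0^+)<\Lambda(r,\theta):=\int_0^1\frac{2\,\ud x}{\theta^2+8rx(1-x)}.
\end{equation}
On the other hand, existence can fail when $\langle M\rangle_T\le\Lambda(r,\theta)$.

Several classical ideas enter the proofs. Taking small powers of a weight is standard in weighted martingale inequalities, see \cite{kaz}. Producing weights by a minimax argument goes back to Maurey and Rubio de Francia, see \cite{gcrf}. The use of complex signs in $L^1$ comes from the theory of complex convexity \cite{dgt}. The extremal problem behind \eqref{Lambda} is a stochastic analogue of Opial's inequality \cite{opial}.

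Section \ref{sec:bsde} contains the setting, the existence theorem, its converse and some special cases. Section \ref{sec:fin} gives an application to hedging. Two lemmas needed for the converse and the counterexample are proved in the Appendix. References to \cite{ccr} follow the numbering of its arXiv version.

\section{Backward stochastic differential equations under partial information}\label{sec:bsde}

Let $(\Omega,\F,\PP)$ carry filtrations $\bF=(\F_t)_{t\le T}$ and $\bH=(\mathcal H_t)_{t\le T}$ satisfying the usual conditions, with $\mathcal H_t\subseteq\F_t$ and $\F=\F_T$. Unless $\bH$ is mentioned, all notions refer to $\bF$. Let $M$ be a real square-integrable c\`adl\`ag martingale with $M_0=0$. We write $A=\langle M\rangle$ and assume that $A$ is continuous, as it is under \eqref{modulus}; see Remark \ref{rem:cont}.

On $\Omega\times(0,T]$ consider the finite measures
\[
\mu=\PP(\ud\omega)\,\ud A_t(\omega),\qquad\nu=\PP(\ud\omega)\,\ud[M]_t(\omega).
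\]
They agree on predictable sets, and they are equal if $M$ is continuous. We write $\|\cdot\|$ for the norm of $L^2(\mu)$. A c\`adl\`ag process and its left limit agree $\mu$-a.e. We denote by $\Pi$ the conditional expectation under $\nu$ given the $\bH$-predictable $\sigma$-field. Thus
\[
\E\int_0^T\varphi\,\Pi V\,\ud A=\E\int_0^T\varphi\,V\,\ud[M]
\]
for all measurable $V\ge0$ and all $\bH$-predictable $\varphi\ge0$. For predictable $V$, the process $\Pi V$ is the ratio of dual projections used in \cite[Proposition 2.14]{ccr}.

Fix $d\ge1$. We use the following spaces of $\R^d$-valued processes:
\begin{itemize}
\item $\mathcal S^2$, the c\`adl\`ag adapted processes $Y$ with $\E\sup_t|Y_t|^2<\infty$;
\item $\MH$, the $\bH$-predictable processes $Z$ with $\|Z\|<\infty$;
\item $\mathcal L^2$, the square-integrable martingales null at zero.
\end{itemize}
We call $O\in\mathcal L^2$ \emph{weakly orthogonal} to $M$ if $\E[O_T\cdot\int_0^T\varphi\,\ud M]=0$ for all $\varphi\in\MH$. Orthogonal projection shows that every $\eta\in L^2(\F_T;\R^d)$ has a unique decomposition
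\begin{equation}\label{gkw}
\eta=\E[\eta|\F_0]+\int_0^TZ\,\ud M+O_T,
\end{equation}
with $Z\in\MH$ and $O\in\mathcal L^2$ weakly orthogonal to $M$; see \cite{ccr1} and \cite[Proposition 2.7]{ccr}.

\begin{definition}
Let $q\in(2,\infty]$. The class $\D_q$ consists of the drivers $f:\Omega\times[0,T]\times\R^d\times\R^d\to\R^d$ that are predictable for fixed $(y,z)$ and satisfy $\|f(\cdot,0,0)\|<\infty$ and
\begin{equation}\label{lip}
|f(t,y,z)-f(t,y',z')|\le r|y-y'|+\theta_t|z-z'|.
\end{equation}
Here $r\ge0$ is a constant, and $\theta\ge0$ is a predictable process such that $\Pi(\theta^q)$ is bounded. For $q=\infty$ we require that $\theta$ itself be bounded.
\end{definition}

We have $\D_\infty\subseteq\D_q$, and for $d=1$ the class $\D_\infty$ is that of \cite{ccr}.

\begin{definition}
A \emph{solution} of \eqref{bsde} is a triplet $(Y,Z,O)\in\mathcal S^2\times\MH\times\mathcal L^2$ that satisfies the equation and in which $O$ is weakly orthogonal to $M$. The equation is \emph{well posed} on a class of drivers if it has exactly one solution for each driver in the class and each $\xi\in L^2(\F_T;\R^d)$.
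\end{definition}

\begin{remark}\label{rem:cont}
Continuity of $A$ is necessary for well-posedness on $\D_\infty$. Suppose that the predictable time $\tau=\inf\{t:\Delta A_t\ge\delta\}$ is finite with positive probability for some $\delta>0$. Take $\xi=0$ and $f=y\I_{\{t=\tau\}}/\Delta A_\tau$. Then $Y_t=\PP(\tau\le T|\F_t)-\I_{\{\tau\le t\}}$, together with \eqref{gkw}, gives a nonzero scalar solution.
\end{remark}

Our conditions on the bracket are the following.

\begin{ass}\label{ass}
\leavevmode
\begin{itemize}
\item[(E)] For every $\lambda>0$ there is a constant $C_\lambda$ such that $\E[e^{\lambda(A_T-A_t)}|\F_t]\le C_\lambda$ for all $t$.
\item[(W)] For every $\epsilon>0$ there is a predictable process $v>0$, bounded and bounded away from zero, such that
\[
\Pi(1/v)\,\Pi(\Psi+\Psi_-)\le\epsilon\quad\mu\text{-a.e.},\qquad\text{where }\Psi_t=\E\Big[\int_t^Tv\,\ud A\,\Big|\,\F_t\Big].
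\]
\end{itemize}
\end{ass}

Here and below, conditional expectations are taken in their c\`adl\`ag versions. Condition (E) implies that, for some constant $C_0>0$,
\begin{equation}\label{bmo}
\E[A_T-A_t|\F_t]\le C_0,\qquad0\le t\le T.
\end{equation}

\subsection{Existence and uniqueness}

We begin with two standard consequences of \eqref{bmo}.

\begin{lemma}\label{lem:bmo}
Assume \eqref{bmo}. If $I\ge0$ is increasing, c\`adl\`ag and adapted, then $\int I\,\ud\mu\le C_0\E I_T$. In particular, $\|Y\|^2\le C_0\E\sup_t|Y_t|^2$ for $Y\in\mathcal S^2$. Moreover, $\E(\int_0^T|g|\,\ud A)^2\le4C_0\|g\|^2$ for every predictable $g$.
\end{lemma}

\begin{proof}
With $I_{0-}=0$ we have $\int I\,\ud\mu=\E\int_{[0,T]}(A_T-A_t)\,\ud I_t$, and optional projection gives the first claim. Now let $\eta\ge0$ be bounded and put $\eta_t=\E[\eta|\F_t]$. By Doob's inequality,
\[
\E\Big[\eta\int_0^T|g|\,\ud A\Big]=\int\eta_t|g_t|\,\ud\mu\le2(C_0\E\eta^2)^{1/2}\|g\|.
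\]
The last claim follows by duality.
\end{proof}

Let $g\ge0$ be predictable with $\|g\|<\infty$. We say that $(Y,Z,O)\in\mathcal S^2\times\MH\times\mathcal L^2$ is \emph{dominated by $(r,\theta,g)$} if $O$ is weakly orthogonal to $M$ and
\[
\ud Y=-F\,\ud A+Z\,\ud M+\ud O,\qquad F\text{ predictable},\quad|F|\le r|Y_-|+\theta|Z|+g.
\]
Well-posedness reduces to the estimate
\begin{equation}\label{ap}
\|Y\|^2+\|Z\|^2\le C\big(\E|Y_T|^2+\|g\|^2\big).
\end{equation}

\begin{lemma}\label{lem:cont}
Assume \eqref{bmo}, and let $\Pi(\theta^2)$ be bounded. Suppose that \eqref{ap} holds with one constant $C$ for all $g$ and all triplets dominated by $(r,\theta,g)$. Then $\E\sup_t|Y_t|^2+\E|O_T|^2$ obeys the same bound with a larger constant. Moreover, \eqref{bsde} is well posed on the drivers satisfying \eqref{lip} and $\|f(\cdot,0,0)\|<\infty$.
\end{lemma}

\begin{proof}
For $V\in\MH$ we have $\|\theta V\|^2=\int\Pi(\theta^2)|V|^2\ud\mu$. So \eqref{ap} controls $\|F\|$, and by Lemma \ref{lem:bmo} it controls $\int_0^T|F|\,\ud A$ in $L^2(\PP)$. The bound for $Y$ follows from $Y_t=\E[Y_T+\int_t^TF\,\ud A|\F_t]$ and Doob's inequality. The bound for $O$ then follows from the equation. The difference of two solutions is dominated by $(r,\theta,0)$, which gives uniqueness.

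Call $s\in[0,1]$ \emph{solvable} if the equation with driver $sf+b$ has a solution for every $\xi$ and every predictable $b$ with $\|b\|<\infty$. Applying \eqref{gkw} to $\xi+\int_0^Tb\,\ud A$ shows that $0$ is solvable. Let $s$ be solvable and $s'\in[0,1]$. Send $(U,V)\in\mathcal S^2\times\MH$ to the first two components of the solution with driver
\[
sf+b+(s'-s)f(\cdot,U_-,V).
\]
By the estimates above, this map is a contraction when $|s'-s|\le\delta$, with $\delta>0$ independent of $s$. Hence $s'$ is solvable, and finitely many steps reach $1$.
\end{proof}

The next lemma carries unobserved weights through the weak orthogonality. We write $[Y]=\sum_i[Y^i]$.

\begin{lemma}\label{lem:proj}
Let $(Y,Z,O)$ be a dominated triplet and $B$ an $\bH$-predictable set. Let $\Xi>0$ be a measurable process, bounded and bounded away from zero. Then
\[
\int_B\frac{|Z|^2}{\Pi\Xi}\,\ud\mu\le\E\int_0^T\I_B\frac{\ud[Y]}{\Xi}.
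\]
\end{lemma}

\begin{proof}
Put $\varphi=\I_BZ/\Pi\Xi\in\MH$, and let $a$ be the left-hand side. Weak orthogonality and continuity of $A$ give $a=\E\int_0^T\varphi\cdot\ud[Y,M]$. By the Kunita--Watanabe and Cauchy--Schwarz inequalities,
\[
a^2\le\E\int_0^T\I_B\frac{\ud[Y]}{\Xi}\ \int|\varphi|^2\,\Xi\,\ud\nu.
\]
The last integral equals $a$.
\end{proof}

\begin{proposition}\label{prop:est}
Let Assumption \ref{ass} hold, and let $(r,\theta)$ be as in the definition of $\D_q$ for some $q\in(2,\infty]$. Then \eqref{ap} holds for all triplets dominated by $(r,\theta,g)$, with $C$ independent of $g$ and of the triplet.
\end{proposition}

\begin{proof}
Put $s=\min(1/4,1-2/q)$ and $\lambda=8r+12$. Since $2/(1-s)\le q$, there is a constant $K$ with $(\Pi\theta^{2/(1-s)})^{1-s}\le K^2$. Let $\epsilon>0$, to be fixed later, and take $v$ and $\Psi$ from (W). Let $\underline v>0$ be a constant lower bound for $v$, and set
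\[
\bar\Psi=\Psi+\epsilon\underline v,\qquad G_t=\E[e^{\lambda(A_T-A_t)}|\F_t],\qquad\Phi=\bar\Psi^{2s}G^{1/2},\qquad\Theta=\sqrt\Phi,\qquad\Xi=\Theta+2\Theta_-.
\]
These processes are bounded and bounded away from zero. Moreover,
\[
1\le G\le C_\lambda,\qquad\Pi(1/v)\,\Pi(\bar\Psi+\bar\Psi_-)\le3\epsilon.
\]

Up to local martingales, $\ud\bar\Psi=-v\,\ud A$ and $\ud G=-\lambda G\,\ud A$. The function $(x,y)\mapsto x^{2s}y^{1/2}$ is concave. It\^o's formula therefore gives, up to a local martingale,
\[
\ud\Phi=-\Phi\,(2sv/\bar\Psi+\lambda/2)\,\ud A-\ud J,
\]
where $J$ is increasing.

Let $U(y,\phi)=|y|^2\phi^{-1/2}$. With $\sigma=\sqrt\phi$ and $\sigma'=\sqrt{\phi'}$, a direct computation and the Cauchy--Schwarz inequality give
\begin{align*}
&U(y',\phi')-U(y,\phi)-\nabla U(y,\phi)\cdot(y'-y,\phi'-\phi)\\
&\qquad=\frac1{\sigma'}\Big|y'-\frac{\sigma'}\sigma y\Big|^2+\frac1{2\sigma}\Big|\frac{\sigma'-\sigma}\sigma y\Big|^2\ge\frac{|y'-y|^2}{\sigma'+2\sigma}.
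\end{align*}
This inequality bounds the jump terms in It\^o's formula for $U(Y,\Phi)$ from below. Its infinitesimal version does the same for the continuous second-order terms. Hence, up to a local martingale,
\[
\ud\frac{|Y|^2}\Theta\ge\frac{\ud[Y]}\Xi+\frac1\Theta\Big(\big(sv/\bar\Psi+2r+3\big)|Y|^2-2|Y||F|\Big)\ud A.
\]
By Young's inequality,
\[
2|Y||F|\le(2r+1)|Y|^2+g^2+s(v/\bar\Psi)^s|Y|^2+s^{-1}\theta^2(\bar\Psi/v)^s|Z|^2\qquad\mu\text{-a.e.}
\]
We also have $s(v/\bar\Psi)^s\le sv/\bar\Psi+1$ and $\Theta\ge\bar\Psi^s$. Localize, take expectations and pass to the limit, using $Y\in\mathcal S^2$. This yields
\begin{equation}\label{energy}
\E\int_0^T\frac{\ud[Y]}\Xi+\int\frac{|Y|^2}\Theta\,\ud\mu\le\E\frac{|Y_T|^2}{\Theta_T}+\int\frac{g^2}\Theta\,\ud\mu+\frac1s\int\Pi(\theta^2v^{-s})|Z|^2\,\ud\mu.
\end{equation}

The conditional H\"older and Jensen inequalities give
\[
\Pi(\theta^2v^{-s})\le K^2\big(\Pi(1/v)\big)^s,\qquad\Pi\Xi\le3C_\lambda^{1/4}\big(\Pi(\bar\Psi+\bar\Psi_-)\big)^s.
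\]
Choose $\epsilon$ so that $3s^{-1}K^2C_\lambda^{1/4}(3\epsilon)^s\le1/2$. The last term of \eqref{energy} is then at most $\frac12\int|Z|^2/\Pi\Xi\,\ud\mu$. By Lemma \ref{lem:proj} it can be absorbed into the left-hand side. A second use of that lemma gives \eqref{ap}.
\end{proof}

\begin{theorem}\label{th:suff}
Under Assumption \ref{ass}, equation \eqref{bsde} is well posed on $\D_q$ for every $d\ge1$ and every $q\in(2,\infty]$. The solutions with data $(\xi,f)$ and $(\xi',f')$ satisfy
\[
\E\sup_t|Y_t-Y_t'|^2+\|Z-Z'\|^2+\E|O_T-O_T'|^2\le C\big(\E|\xi-\xi'|^2+\|(f-f')(\cdot,Y'_-,Z')\|^2\big),
\]
where $C$ depends on the data only through the coefficients $(r,\theta)$ of $f$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:est} with Lemma \ref{lem:cont}. The difference of the two solutions is dominated by $(r,\theta,g)$ with $g=|(f-f')(\cdot,Y'_-,Z')|$.
\end{proof}

\subsection{Necessity of the assumptions}

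Let $M^c$ be the continuous part of $M$. We call $M$ \emph{nondegenerate} if $\ud A\le c_M\,\ud\langle M^c\rangle$ for some constant $c_M$. Every continuous martingale is nondegenerate.

We call $M$ \emph{conditionally Gaussian} if it is continuous and, given $\mathcal H_T\vee\sigma(A)$, is a centred Gaussian process with covariance $A_{s\wedge t}$. An example is $M_t=B_{A_t}$, where the Brownian motion $B$ is independent of the clock $A$ and of the observations.

\begin{theorem}\label{th:nec}
Let $d\ge1$ and $q\in(2,\infty]$. If \eqref{bsde} is well posed on $\D_q$, then \textup{(E)} holds. Suppose in addition that one of the following holds:
\begin{itemize}
\item[(i)] $M$ is nondegenerate and $(d,q)\ne(1,\infty)$;
\item[(ii)] $M$ is conditionally Gaussian.
\end{itemize}
Then \textup{(W)} holds as well. Thus, in both cases, well-posedness on $\D_q$ is equivalent to Assumption \ref{ass}.
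\end{theorem}

\begin{proof}
\textbf{Step 1: condition (E).} We work in the first coordinate and set the data of the other coordinates to zero. Take $f=\lambda|y|$ and $\xi\ge0$. The solution satisfies $Y\ge0$, so $e^{\lambda A}Y$ is a nonnegative local martingale. Hence $\E[\xi e^{\lambda(A_T-A_t)}|\F_t]\le Y_t$.

It follows that the operators
\[
\xi\longmapsto\E\big[\xi\,(n\wedge e^{\lambda(A_T-A_t)})\,\big|\,\F_t\big],\qquad n\ge1,\quad t\le T,
\]
are pointwise bounded on $L^2(\PP)$. By the Banach--Steinhaus theorem their norms are bounded. The squared norm of such an operator is the essential supremum of $\E[(n\wedge e^{\lambda(A_T-A_t)})^2|\F_t]$. Letting $n\to\infty$ gives (E), and with it \eqref{bmo}.

\textbf{Step 2: an inequality for the square function.} For a scalar $u\in\MH$ put
\[
\Sigma(u)_t=\Big(\int_{(0,t)}u^2\,\ud[M]\Big)^{1/2}.
\]
Lemma \ref{lem:bmo} gives $\|\Sigma(u)\|^2\le C_0\|u\|^2$. By Lemma \ref{lem:square} in the Appendix, for every $L>0$ there is $C>0$ such that
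\begin{equation}\label{gron}
\|u\|\le C\big\|\big(u-L\,\Pi\Sigma(u)\big)^+\big\|\qquad\text{for all }u\in\MH,\ u\ge0.
\end{equation}

\textbf{Step 3: construction of the weight.} Fix $L$ and put $b=C_0C^2L^2$. Let $\mathcal V$ be the set of predictable $v$ with $1\le v\le1+b$. It is convex and weakly compact in $L^2(\mu)$. For $v\in\mathcal V$, let $\Psi^v$ be as in (W) and put $H(v)=1/\Pi(1/v)$. For $\bH$-predictable $w\ge0$ in $L^1(\mu)$, define
\[
\mathcal J(v,w)=\int w\,\big(\Pi\Psi^v-4L^{-2}H(v)\big)\,\ud\mu.
\]
Fubini's theorem and optional projection give $\int u^2\,\Pi\Psi^v\,\ud\mu=\int v\,\Sigma(u)^2\,\ud\mu$.

By the Cauchy--Schwarz inequality, $H(v)$ is the essential infimum of $\Pi(v\zeta^2)$ over bounded predictable $\zeta$ with $\Pi\zeta=1$. So $H$ is concave. Thus $\mathcal J$ is convex in $v$. It is also norm continuous in $v$, hence weakly lower semicontinuous, and it is linear in $w$.

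Given $w=u^2$ with $u\ge0$, put $\Sigma=\Sigma(u)$, $R=\Pi\Sigma$ and $B=\{u>LR\}$. With $0/0=1$, take
\[
v=1+b\,\I_B\frac R{\Sigma+R}\in\mathcal V.
\]
On $B$ we have $\Pi(1/v)\le2/b$. By \eqref{gron}, $\|u\|\le C\|u\I_B\|$. Therefore
\[
\int v\Sigma^2\ud\mu\le C_0\|u\|^2+b\int_BR^2\,\ud\mu\le\frac{2b}{L^2}\|u\I_B\|^2\le\frac4{L^2}\int u^2H(v)\,\ud\mu,
\]
that is, $\mathcal J(v,w)\le0$.

Ky Fan's minimax theorem \cite{fan} now gives $\min_v\sup_w\mathcal J=\sup_w\min_v\mathcal J\le0$. So a single $v\in\mathcal V$ satisfies $\Pi(1/v)\,\Pi\Psi^v\le4/L^2$.

Finally, in both cases $M$ is nondegenerate. For $\bH$-predictable $\varphi\ge0$ we then have
\[
\int\varphi\Psi^v_-\,\ud\nu=\int\varphi\Psi^v\,\ud\mu\le c_M\int\varphi\Psi^v\,\ud\nu.
\]
Hence $\Pi\Psi^v_-\le c_M\Pi\Psi^v$. Since $L$ is arbitrary, (W) follows.
\end{proof}

\subsection{Some special cases}

We first list situations in which Assumption \ref{ass} is easy to check. Case (a) shows that Theorem \ref{th:suff} contains \cite[Theorem 2.12]{ccr}.

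\begin{proposition}\label{prop:cases}
Assumption \ref{ass} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\E[A_t-A_s|\F_s]\le\rho(t-s)$ for all $s\le t$, with $\rho$ deterministic and $\rho(0^+)=0$;
\item[(b)] $A$ is bounded and $\bH$-adapted;
\item[(c)] $M$ is continuous, $A$ is $\bH$-adapted, and \textup{(E)} holds.
\end{itemize}
In particular, for a continuous martingale with an observed bracket, well-posedness on $\D_q$ is equivalent to \textup{(E)} for all $d$ and $q$.
\end{proposition}

\begin{proof}
(a) Given $\delta>0$, choose a finite partition $(t_k)$ such that $\E[A_{t_k}-A_t|\F_t]\le\delta$ on $[t_{k-1},t_k]$. Induction gives Khasminskii's bound $\E[(A_{t_k}-A_t)^n|\F_t]\le n!\,\delta^n$ on that interval. Taking $\delta<1/\lambda$ and conditioning successively proves (E). The deterministic weight $v=2^{-k}$ on $(t_{k-1},t_k]$ satisfies $\Psi+\Psi_-\le4\delta v$, which proves (W).

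(b) Condition (E) is clear. The $\bH$-predictable weight $v=e^{-\lambda A}$ satisfies $\Psi+\Psi_-\le2v/\lambda$.

(c) Let $\Gamma_t=\E[e^{\lambda(A_T-A_t)}|\mathcal H_t]\in[1,C_\lambda]$ and $v=\Gamma_-$. Then $\E[\int_t^Tv\,\ud A|\mathcal H_t]=(\Gamma_t-1)/\lambda$. Since $\nu=\mu$ and $A$ is $\bH$-adapted, $\Pi\Psi=\Pi\Psi_-\le v/\lambda$.
\end{proof}

\begin{example}
Let $W$ and $B$ be Brownian motions and $M=\int_0^\cdot|W_s|^{-1/4}\ud B_s$. Then $A_T$ is unbounded, so \eqref{modulus} fails. Case (a) applies with $\rho(t)=Ct^{3/4}$, for every subfiltration $\bH$.
\end{example}

We now prescribe constants $r\ge0$ and $\theta>0$ in \eqref{lip}. The number \eqref{Lambda} is explicit:
\[
\Lambda(0,\theta)=\frac2{\theta^2},\qquad\Lambda(r,\theta)=\frac{\operatorname{artanh}(1/\kappa)}{r\kappa}\quad\text{for }r>0,\text{ where }\kappa=\sqrt{1+\frac{\theta^2}{2r}}.
\]

\begin{theorem}\label{th:sharp}
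\leavevmode
\begin{itemize}
\item[(i)] Suppose that there are $\bH$-stopping times $0=\tau_0\le\dots\le\tau_n=T$ and a constant $c<\Lambda(r,\theta)$ with $A_{\tau_k}-A_{\tau_{k-1}}\le c$ for all $k$. Then, in every dimension, \eqref{bsde} is well posed on the drivers in $\D_\infty$ with constants $(r,\theta)$.
\item[(ii)] There is a model with $d=1$, trivial $\bH$, continuous $A$ and $A_T\le\Lambda(r,\theta)$ in which \eqref{bsde} has no solution for some $\xi\in L^2$ and some driver $f=ry+\alpha_tz$ with $|\alpha|\le\theta$.
\end{itemize}
Consequently, for nondecreasing $\rho$, the bound $A_t-A_s\le\rho(t-s)$ on a continuous bracket guarantees well-posedness for the constants $(r,\theta)$ if and only if $\rho(0^+)<\Lambda(r,\theta)$.
\end{theorem}

\begin{proof}
Part (ii) is proved in Section \ref{sec:ex}. For (i), consider the differential equation
\[
-w'=2(r+\delta)w+\frac{\theta^2}{4(1-\delta)(1-w)}.
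\]
As $\delta\downarrow0$, the time that $w$ needs to fall from $1$ to $0$ tends to
\[
\int_0^1\frac{4(1-x)\,\ud x}{\theta^2+8rx(1-x)}.
\]
This equals $\Lambda(r,\theta)$, by the symmetry $x\leftrightarrow1-x$. So for small $\delta>0$ there is a decreasing solution $w:[0,c]\to(0,1)$.

Take a triplet dominated by $(r,\theta,g)$. On the $\bH$-predictable interval $B=\,]\!]\tau_{k-1},\tau_k]\!]$ put $\Theta_t=w(A_t-A_{\tau_{k-1}})$, and put $\Theta=1$ elsewhere. Apply It\^o's formula to $|Y|^2/\Theta$ on $B$, together with
\[
\frac{2\theta|Y||Z|}\Theta\le4(1-\delta)(1-\Theta)|Z|^2+\frac{\theta^2|Y|^2}{4(1-\delta)(1-\Theta)\Theta^2},\qquad2|Y|g\le\delta|Y|^2+\frac{g^2}\delta.
\]
This gives
\begin{align*}
&\frac{\E|Y_{\tau_{k-1}}|^2}{w(0)}+\E\int_0^T\I_B\frac{\ud[Y]}\Theta+\delta\int_B\frac{|Y|^2}\Theta\,\ud\mu\\
&\qquad\le\frac{\E|Y_{\tau_k}|^2}{w(c)}+\frac{\|g\|^2}{\delta w(c)}+(1-\delta)\int_B4(1-\Pi\Theta)|Z|^2\,\ud\mu.
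\end{align*}
Since $4(1-x)\le1/x$ for $x>0$, Lemma \ref{lem:proj} bounds the last term by $(1-\delta)\E\int_0^T\I_B\,\ud[Y]/\Theta$. We absorb it and use Lemma \ref{lem:proj} again to obtain
\[
\E|Y_{\tau_{k-1}}|^2+\|\I_BY\|^2+\|\I_BZ\|^2\le C\big(\E|Y_{\tau_k}|^2+\|g\|^2\big).
\]
Backward induction on $k$ gives \eqref{ap}. As $A_T\le nc$, Lemma \ref{lem:cont} applies.
\end{proof}

\section{Hedging under restricted information}\label{sec:fin}

Let $d=1$ and consider a discounted price $S=S_0+M+\int_0^\cdot\alpha\,\ud A$ with $\alpha$ predictable. A \emph{F\"ollmer--Schweizer decomposition under partial information} of a claim $\xi\in L^2(\F_T)$ is a representation
\begin{equation}\label{fs}
\xi=U_0+\int_0^T\beta\,\ud S+O_T,
\end{equation}
where $U_0\in L^2(\F_0)$, $\beta\in\MH$, and $O\in\mathcal L^2$ is weakly orthogonal to $M$. Its existence was shown in \cite[Proposition 3.3]{ccr} under \eqref{modulus}, for bounded $\alpha$.

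\begin{proposition}
Every $\xi\in L^2(\F_T)$ has a unique decomposition \eqref{fs} in each of the following cases:
\begin{itemize}
\item[(a)] Assumption \ref{ass} holds and $\Pi|\alpha|^q$ is bounded for some $q>2$;
\item[(b)] $|\alpha|\le\bar K$, and there are $\bH$-stopping times $0=\tau_0\le\dots\le\tau_n=T$ with $A_{\tau_k}-A_{\tau_{k-1}}\le c$ for all $k$, where $\bar K^2c<2$.
\end{itemize}
In \textup{(b)}, existence can fail when $\bar K^2c=2$.
\end{proposition}

\begin{proof}
Given \eqref{fs}, put $Y=U_0+\int_0^\cdot\beta\,\ud S+O$. Lemma \ref{lem:bmo} shows that $Y\in\mathcal S^2$. So decompositions correspond one-to-one to solutions $(Y,\beta,O)$ of \eqref{bsde} with $f=-\alpha_tz$. Now apply Theorem \ref{th:suff}, and Theorem \ref{th:sharp} with $r=0$.
\end{proof}

The strategy that holds $\beta$ shares and has value $Y$ replicates $\xi$. Its cost is $U_0+O$, a martingale weakly orthogonal to $M$. It is therefore $(\bH,\bF)$-optimal in the sense of \cite[Definition 3.9]{ccr}.

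\appendix

\section{Technical results}

\subsection{From well-posedness to the square function inequality}

In this subsection \eqref{bsde} is well posed on $\D_q$, so \eqref{bmo} holds by Step 1 of Theorem \ref{th:nec}. Let $p\in[1,2)$ be the conjugate exponent of $q$. Put $\mathbb K=\mathbb C$ if $q=\infty$ and $d\ge2$, and $\mathbb K=\R$ otherwise. We identify $\mathbb K$ with the first one or two coordinates of $\R^d$, and set the data of the other coordinates to zero.

From now on $\MH$ consists of $\mathbb K$-valued processes. For $\psi\in\MH$ and predictable $X$, write
\[
X^\psi=\int_0^\cdot\psi\,\ud M,\qquad N(X)=(\Pi|X|^p)^{1/p}.
\]
The map $N$ is subadditive and satisfies $\|N(X)\|\le\|X\|$. Also, $\|X^\psi\|\le2\sqrt{C_0}\,\|\psi\|$.

\begin{lemma}\label{lem:unif}
For every $K>0$ there is $C>0$ such that
\[
\|\psi\|\le C\big\|\big(|\psi|-KN(X^\psi_-)\big)^+\big\|\qquad\text{for all }\psi\in\MH.
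\]
\end{lemma}

\begin{proof}
Let $\alpha$ be a $\mathbb K$-valued predictable process with $\Pi|\alpha|^q\le K^q$ (with $|\alpha|\le K$ if $q=\infty$). Then
\[
Q_\alpha\psi=\psi-\Pi(\alpha X^\psi_-)
\]
defines a bounded operator on $\MH$. A process $Z\in\MH$ is the second component of a solution with driver $\bar\alpha z$ exactly when it is the integrand in \eqref{gkw} of $\xi+\int_0^T\bar\alpha Z\,\ud A$. This means that
\[
\E[X_T^\psi\,\bar\xi\,]=\int(Q_\alpha\psi)\,\bar Z\,\ud\mu\qquad\text{for all }\psi\in\MH.
\]
For $\xi=X_T^\chi$ with $\chi\in\MH$, it reads $Q_\alpha^*Z=\chi$. By well-posedness $Q_\alpha^*$ is bijective. So every $Q_\alpha$ has a bounded inverse.

Put $D\psi=(|\psi|-KN(X_-^\psi))^+$. The map $D$ is continuous in $L^2(\mu)$. Call a time interval \emph{bad} if $\|D\psi\|/\|\psi\|$ takes arbitrarily small values on processes supported in it. Suppose that $(0,T]$ is bad.

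Split $\psi=\psi'+\psi''$ into its parts up to and after a time $t$. Then
\[
D\psi'=\I_{(0,t]}D\psi,\qquad D\psi''\le D\psi+KN(X_-^{\psi'}).
\]
So whenever a bad interval is cut in two, one of the pieces is bad. By bisection there is a time $t_*$ such that every neighbourhood of $t_*$ contains a bad interval with endpoint $t_*$. The measure $\mu$ does not charge $\{t=t_*\}$, so we may cut test processes off near $t_*$. By induction we obtain disjoint intervals $J_n=(s_n,t_n]$ and processes $\psi_n$ supported in $J_n$ with
\[
\|\psi_n\|=1,\qquad\|D\psi_n\|\le1/n.
\]

On $J_n$ write $X=X_-^{\psi_n}$. Where $N(X)>0$, set
\[
\alpha=\sgn(\psi_n)\,\overline{\sgn X}\,\Big(\frac{|X|}{N(X)}\Big)^{p-1}\min\Big(K,\frac{|\psi_n|}{N(X)}\Big),
\]
and set $\alpha=0$ everywhere else. This $\alpha$ satisfies the bound required above, and $|Q_\alpha\psi_n|=D\psi_n$ on $(0,t_n]$.

Let $\tilde\psi_n=Q^{-1}_{\alpha\I_{(t_n,T]}}\psi_n$. Then $\tilde\psi_n=\psi_n$ on $(0,t_n]$, and $Q_\alpha\tilde\psi_n=0$ on $(t_n,T]$. Hence $\|\tilde\psi_n\|\ge1$ while $\|Q_\alpha\tilde\psi_n\|\le1/n$. This contradicts the invertibility of $Q_\alpha$.
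\end{proof}

\begin{lemma}\label{lem:square}
If $(d,q)\ne(1,\infty)$, or if $M$ is conditionally Gaussian, then \eqref{gron} holds for every $L>0$.
\end{lemma}

\begin{proof}
Suppose first that $(d,q)=(1,\infty)$ and $M$ is conditionally Gaussian. Conditioning on $\mathcal H_T\vee\sigma(A)$ gives $\Pi|X_-^u|=\sqrt{2/\pi}\,\Pi\Sigma(u)$ for simple $u$, and then for all $u$ by density. Lemma \ref{lem:unif} gives the claim. In the remaining cases we apply Lemma \ref{lem:unif} to processes built from auxiliary random signs.

\textbf{Step 1: random signs.} The signs are independent and uniform on $\{\pm1\}$ if $p>1$, and on $\{\pm1,\pm i\}$ if $p=1$. They live on a separate finite probability space with expectation $\mathsf E$. We write $|x|_p=(\mathsf E|x|^p)^{1/p}$. For a sign $\varepsilon$ and $x,y\in\mathbb K$,
\begin{equation}\label{twopoint}
|x+\varepsilon y|_p^2\ge|x|^2+c|y|^2.
\end{equation}
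For $p>1$ this is Bonami's two-point inequality \cite{bonami}, with $c=p-1$.

For $p=1$ it holds with $c=1/8$. Indeed, one of $y$ and $iy$ has a component orthogonal to $x$ of length at least $|y|/\sqrt2$. By convexity, the mean of $|x+\varepsilon y|$ over the corresponding pair of opposite signs is at least $(|x|^2+|y|^2/2)^{1/2}$. Over the other pair it is at least $|x|$. The average of these two bounds is at least $(|x|^2+|y|^2/8)^{1/2}$.

Now let $x,y_1,\dots,y_l$ depend on earlier signs, and let $\varepsilon_1,\dots,\varepsilon_l$ be new signs. Iterating \eqref{twopoint} with the reverse Minkowski inequality in $L^{p/2}$ gives
\begin{equation}\label{signs}
\Big|x+\sum_j\varepsilon_jy_j\Big|_p^2\ge|x|_p^2+c\,\Big|\Big(\sum_j|y_j|^2\Big)^{1/2}\Big|_p^2.
\end{equation}

\textbf{Step 2: the test process.} Let $C$ be the constant of Lemma \ref{lem:unif} for $K=2L/\sqrt c$, and put $\eta=(2CK)^{-2}$. Fix $u\ge0$ in $\MH$. For $n\ge1$ let $t_k=kT/n$ and $I_k=(t_{k-1},t_k]$, and put $\underline t=t_{k-1}$ for $t\in I_k$. Define
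\[
e_n=\Pi\Big(\sum_k\I_{I_k}(A_{t_k}-A)\Big),\qquad u_n=u\,\I_{\{e_n\le\eta\}}.
\]
The process $A_T-A$ is $\nu$-integrable by \eqref{bmo}. So $e_n\to0$ in $L^1(\mu)$ by dominated convergence, and $\|u_n-u\|\to0$.

We construct $\psi$, and with it $X=X^\psi$, successively on $I_1,\dots,I_n$. On $I_k$ put
\[
R=N(X_{t_{k-1}}\I_{I_k}),\qquad\bar R=|R|_p,\qquad m=(u_n-K\bar R)^++\min(u_n,K\bar R)\,\frac R{\bar R},
\]
with $0/0=1$. For each value of the finitely many earlier signs, $m$ is $\bH$-predictable and bounded by a constant times $u_n$. Moreover,
\begin{equation}\label{amp}
|m|_p\ge u_n/2,\qquad m\le(u_n-K\bar R)^++KR.
\end{equation}
Divide $I_k$ into finitely many intervals $I_{kj}$, and set $\psi=\varepsilon_{kj}m$ on $I_{kj}$, with new signs $\varepsilon_{kj}$. Put
\[
V^k_t=\sum_j\Big(\int_0^t\I_{I_{kj}}m\,\ud M\Big)^2,\qquad\mathcal E^k_t=\max_{\text{signs}}\ \sup_{s\le t}\Big|V^k_s-\int_0^s\I_{I_k}m^2\,\ud[M]\Big|.
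\]
For a square-integrable martingale, sums of squared increments converge to the quadratic variation in $L^1$, uniformly in time, as the mesh tends to zero. (Write the difference as a stochastic integral, and use Davis' inequality and dominated convergence.) We may therefore choose the subdivision so that $\E\mathcal E_T^k\le n^{-2}$. By Lemma \ref{lem:bmo}, $\mathcal E=\sum_k\mathcal E^k$ satisfies $\int\mathcal E\,\ud\mu\le C_0/n$.

\textbf{Step 3: estimates.} Let $\underline X_t=X_{\underline t}$. For $t\in I_k$ we have $\mathsf E|X_t-\underline X_t|^2=\mathsf EV_t^k$. Since $m$ vanishes on $\{e_n>\eta\}$, Fubini's theorem gives
\[
\mathsf E\|X-\underline X\|^2\le\mathsf E\int m^2e_n\,\ud\mu+\frac{C_0}n\le\eta\,\mathsf E\|\psi\|^2+\frac{C_0}n.
\]
For every value of the signs, Lemma \ref{lem:unif}, \eqref{amp} and subadditivity of $N$ give
\[
\|\psi\|\le C\|(u_n-K\bar R)^+\|+CK\|X-\underline X\|.
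\]
The process $\bar R$ does not depend on the signs. Take the $L^2$ norm with respect to the signs and use $CK\sqrt\eta=1/2$. Since $(\mathsf E\|\psi\|^2)^{1/2}\ge\|u_n\|/2$ by \eqref{amp}, we obtain
\begin{equation}\label{almost}
\|u_n\|\le4C\|(u_n-K\bar R)^+\|+4CK\sqrt{C_0/n}.
\end{equation}

It remains to bound $\bar R$ from below. Inequality \eqref{signs} gives $|X_{t_k}|_p^2\ge|X_{t_{k-1}}|_p^2+c\,\big|(V^k_{t_k})^{1/2}\big|_p^2$. By the reverse Minkowski inequality and \eqref{amp},
\[
\big|(V^k_{t_k})^{1/2}\big|_p\ge\frac12\Big(\int_{I_k}u_n^2\,\ud[M]\Big)^{1/2}-(\mathcal E^k_{t_k})^{1/2}.
\]
Summing over $k$, with the triangle inequality in $\ell^2$, yields
\[
|\underline X_t|_p\ge\sqrt c\,\Big(\frac12\Big(\int_{(0,\underline t]}u_n^2\,\ud[M]\Big)^{1/2}-\mathcal E_{\underline t}^{1/2}\Big).
\]
By Lemma \ref{lem:bmo} and dominated convergence, the right-hand side tends to $\frac{\sqrt c}2\Sigma(u)$ in $L^2(\mu)$. Also, $\bar R=N(|\underline X|_p)\ge\Pi|\underline X|_p$. Letting $n\to\infty$ in \eqref{almost} gives \eqref{gron} with the constant $4C$.
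\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}(ii)}\label{sec:ex}

Write $\Lambda=\Lambda(r,\theta)$ and $\ell(x)=\theta^2+8rx(1-x)$.

\textbf{Step 1: an extremal profile.} For $\phi\in L^2(0,\Lambda)$ let
\[
\chi_\phi(a)=\Big(\int_0^ae^{2r(a-b)}\phi(b)^2\,\ud b\Big)^{1/2}.
\]
This function is increasing in $a$, and $\phi\mapsto\chi_\phi$ is continuous from $L^2$ to $C[0,\Lambda]$. Parametrize $[0,\Lambda]$ by $a(x)=\int_x^14(1-y)\ell(y)^{-1}\ud y$, $x\in[0,1]$, and define $\phi_*>0$ by
\[
\phi_*(a(x))^2=\frac{\theta^2}{4(1-x)\ell(x)}.
\]
Then $\chi_{\phi_*}(a(x))^2=(1-x)/\ell(x)$. Indeed, as functions of $a$, both sides vanish at $0$ and solve $z'=2rz+\phi_*^2$. By the symmetry of $\ell$,
\[
\theta\int_0^\Lambda\phi_*\chi_{\phi_*}\,\ud a=\int_0^1\frac{2(1-x)\theta^2}{\ell(x)^2}\,\ud x=\int_0^1\frac{\theta^2}{\ell(x)^2}\,\ud x=\int_0^\Lambda\phi_*^2\,\ud a.
\]

Fix $\epsilon>0$. Approximate $\phi_*$ in $L^2$ by a step function $\phi$ whose values are integer powers of some $\gamma>1$, and then refine its partition. We obtain points $0=a_0<\dots<a_h=\Lambda$ and values $\phi=\phi_j=\gamma^{k_j}$ on $(a_{j-1},a_j]$, $k_j\in\mathbb Z$, such that
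\begin{equation}\label{profile}
\theta\sum_j\phi_j\,\chi(a_{j-1})\,\Delta_j\ge(1-\epsilon)\sum_j\phi_j^2\,\Delta_j.
\end{equation}
Here $\chi=\chi_\phi$ and $\Delta_j=a_j-a_{j-1}$.

\textbf{Step 2: a martingale with prescribed modulus.} We use the parabolic martingale of \cite{ps,emery}. Let $(\sigma_u)_{u>0}$ be a symmetric $\{\pm1\}$-valued Markov process that changes sign at rate $1/(4u)$. Then $\E[\sigma_u|\sigma_s]=\sqrt{s/u}\,\sigma_s$ for $s\le u$. So $P_u=\sqrt u\,\sigma_u$ is a martingale with $P_u^2=\langle P\rangle_u=u$. Put
\[
\zeta(a)=e^{-2ra}\chi(a)^2,\qquad\mathsf M_a=\int_0^ae^{rb}\phi(b)^{-1}\,\ud P_{\zeta(b)}.
\]
Then $\langle\mathsf M\rangle_a=a$ and $|\int_0^ae^{r(a-b)}\phi(b)\,\ud\mathsf M_b|=\chi(a)$.

\textbf{Step 3: one block.} Fix an interval $J\subset(0,T]$ and a large integer $L$. Independently of $\mathsf M$, draw a label $(n,k)\in\{1,\dots,L\}^2$ with probability proportional to $\gamma^{-2k}$. To each pair $(i,l)$ of the form $(n+j,k+k_j)$, $1\le j\le h$, assign a subinterval $J_{i,l}\subset J$. These intervals are disjoint and are placed in lexicographic order.

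Given the label $(n,k)$, let $A$ increase linearly from $a_{j-1}$ to $a_j$ on $J_{n+j,k+k_j}$, and keep it constant elsewhere. Put $M_t=\mathsf M_{A_t}$. Let $\bF$ be the usual augmentation of the filtration generated by the label and $M$, and let $\bH$ be trivial. Then $\langle M\rangle=A$ and $A_T=\Lambda$.

Define the deterministic process $\varphi$ by $\varphi=\gamma^l$ on $J_{i,l}$ and $\varphi=0$ elsewhere. Let
\[
X_t=\int_0^te^{r(A_t-A_s)}\varphi_s\,\ud M_s.
\]
On the label $(n,k)$ we have $|X_t|=\gamma^k\chi(A_t)$. In particular, $\E X_T^2\ge\|\varphi\|^2$.

Call $J_{i,l}$ \emph{complete} if all $h$ pairs $(i-j,l-k_j)$ are labels. On a complete interval, the $j$th of these labels has $\mu$-weight proportional to $\gamma^{-2l}\phi_j^2\Delta_j$, spread uniformly in time. On that label, $|X|\ge\gamma^l\chi(a_{j-1})/\phi_j$. By \eqref{profile},
\[
\theta\,\Pi|X_-|\ge(1-\epsilon)\varphi\qquad\text{on complete intervals.}
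\]
The integral of $\varphi^2$ with respect to $\mu$ has the same value on all complete intervals, and is no larger on the others. There are $L^2-O(L)$ complete intervals and $O(L)$ others. So for $L$ large,
\begin{equation}\label{defect}
\|(\varphi-\theta\,\Pi|X_-|)^+\|\le2\epsilon\|\varphi\|.
\end{equation}

\textbf{Step 4: a claim with no solution.} For each $N\ge1$ take a block with $2\epsilon=N^{-2}$, and place the blocks on disjoint intervals $J^N$. At time $0$ select block $N$ with probability $2^{-N}$. The selection is $\F_0$-measurable, and $\bH$ remains trivial. Let $\varphi^N$ and $X^N$ be the corresponding processes. The process $X^N$ vanishes unless block $N$ is selected. Both \eqref{defect} and $\E(X^N_T)^2\ge\|\varphi^N\|^2$ remain valid.

On $J^N$ set
\[
\alpha=\sgn(X^N_-)\min\big(\theta,\ \varphi^N/\Pi|X^N_-|\big),
\]
and set $\alpha=0$ elsewhere and wherever $\Pi|X^N_-|=0$. By \eqref{defect}, $\|\varphi^N-\Pi(\alpha X^N_-)\|\le N^{-2}\|\varphi^N\|$. The variables $X_T^N$ have disjoint supports, so
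\[
\xi=\sum_{N\ge1}\frac{X_T^N}{N\,(\E(X_T^N)^2)^{1/2}}
\]
belongs to $L^2$.

Suppose that $(Y,Z,O)$ solves \eqref{bsde} with this $\xi$ and $f=ry+\alpha_tz$. We have $\ud X^N=rX^N\ud A+\varphi^N\ud M$. Integration by parts and weak orthogonality give
\[
\frac{\|\varphi^N\|}N\le\E[X_T^N\xi]=\int Z\big(\varphi^N-\Pi(\alpha X_-^N)\big)\,\ud\mu\le\frac{\|Z\|\,\|\varphi^N\|}{N^2}.
\]
Thus $\|Z\|\ge N$ for every $N$, a contradiction. \qed

\begin{remark}
Replace $P$ by a Brownian motion. Given the label, the mean of $|X_t|$ is then $\sqrt{2/\pi}\,\gamma^k\chi(A_t)$. The same proof works with $|\alpha|\le\theta\sqrt{\pi/2}$. Hence existence can fail for scalar Lipschitz drivers even when $M$ is continuous and its bracket is bounded and absolutely continuous.
\end{remark}

\end{document}
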